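\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\dv}{div}

\title{How many linear modifications does it take to repair a tropical curve?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cueto and Markwig showed that a plane elliptic cubic whose tropicalization contains a cycle can be linearly re-embedded in dimension $4$ so that this cycle reflects the $j$-invariant. We remove the hypothesis on the cycle and lower the dimension to the optimal value $2$. If the original coordinates must be kept, two linear modifications suffice, and one need not.

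We then study the same problem for curves of genus $g\geq 2$ embedded by a complete linear system of degree $d$. For all $d\geq 3g$ we determine the number of linear modifications needed in the worst case, up to an absolute additive constant. For $d=3g$ it is $\log_4 g+\frac12\log_4\log g+O(1)$. By contrast, in characteristic two we construct Mumford curves of degree $2g+1$ that need at least $g^{0.3}/2$ modifications.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

The tropicalization of an embedded curve may contract or fold parts of its Berkovich skeleton. The mildest remedy is a linear tropical modification, which adjoins an affine-linear function as a new coordinate. Each modification raises the ambient dimension by one, so one would like to use as few as possible. In this paper we count how many are needed.

The model case is a plane elliptic cubic with bad reduction, whose skeleton is a circle of length $-\val(j)$. Assuming that the tropical cubic already contains a cycle, Cueto and Markwig~\cite[Theorem~4.1]{CM} repair it in dimension at most $4$. The output of their recursive algorithm is an affine change of coordinates followed by at most two modifications. In~\cite[Section~5]{CM} they ask about cubics with no visible cycle, and about curves of higher genus.

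Our first result, Theorem~\ref{thm:cubic}, shows that an affine change of coordinates alone repairs every plane cubic with bad reduction, in every characteristic. No recursion is needed: the new coordinate axes are two tangent lines taken from an explicit finite list. If the old coordinates are to be kept, two modifications suffice, and this number is optimal. Chan and Sturmfels~\cite{CS} had obtained faithful plane models by projective transformations, in residue characteristic different from $2$ and $3$; see also~\cite{BPR,Hel}. Their transformations need not fix the line at infinity, so they amount to three linear modifications.

Our main result concerns arbitrary genus. Let $\nu(g,d)$ be the least number of linear modifications that suffices to make the tropicalization faithful on the minimal skeleton, for every curve of genus $g$ embedded by a complete linear system of degree $d$. Thus $\nu(1,3)=2$. Theorem~\ref{thm:main} states that for all $g\geq2$ and $d\geq 3g$,
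\[
\nu(g,d)=\frac{\log g+\frac12\log\log g}{(1+\lambda)\log(1+\lambda)-\lambda\log\lambda}+O(1),
\qquad\text{where }\lambda=\frac{d-g}{2g}.
\]
The error is bounded by an absolute constant. There is no assumption on the reduction type of the curve or on the line bundle.

Earlier general results control either the dimension or the degree. Baker, Payne and Rabinoff~\cite{BPR} proved that faithful tropicalizations exist. Baker and Rabinoff~\cite{BR} showed that three rational functions suffice, and Gunn and Jell~\cite{GJ} strengthened this for Mumford curves. These functions are not confined to a given linear system. Kawaguchi and Yamaki~\cite{KY} proved that for $g\geq2$, every line bundle of degree at least $3g-1$ has sections giving a faithful tropicalization. They construct sections for each edge, each pair of edges and each pair of vertices of the skeleton. Explicit re-embeddings are known in genus two~\cite{Wag,CM2} and for hyperelliptic curves~\cite{MRS}. Our formula measures the trade-off between dimension and degree. For instance, as $g$ grows, the number of modifications stays bounded exactly when $d\geq g^{1+\eps}$ for some fixed $\eps>0$.

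Below degree $3g$ our results are less complete. Theorem~\ref{thm:low} gives the order of magnitude $\log g$ for $(2+\eps)g\leq d\leq 3g$, but not the leading constant. One might hope for a logarithmic bound in the whole range $d\geq 2g+1$. Theorem~\ref{thm:char2} disproves this in characteristic two.

The paper is arranged as follows. Section~\ref{sec:prelim} fixes notation and gives a criterion for lifting divisors from the skeleton to a prescribed linear system. In Section~\ref{sec:repair} we prove the formula for $\nu(g,d)$. Its main term is the price of telling apart the edges at vertices of high valency, which we do by choosing slopes at random. Section~\ref{sec:cubics} treats plane cubics and is independent of Section~\ref{sec:repair}. Section~\ref{sec:example} contains the example in degree $2g+1$.

\section{Preliminaries}\label{sec:prelim}

Throughout, $K$ is an algebraically closed field, complete for a nontrivial non-Archimedean absolute value $|\cdot|=\exp(-\val(\cdot))$. Its value group $\Lambda\subset\RR$ is divisible. All constants implied by $O(\cdot)$ and $\gg$ are absolute, and $x_+=\max\{x,0\}$.

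\subsection{Linear re-embeddings and faithful tropicalization}

Let $X$ be a smooth connected projective curve of genus $g\geq1$ over $K$. Let $\Sigma\subset X^{\an}$ be its minimal skeleton and $\tau\colon X^{\an}\to\Sigma$ the retraction. Nonzero rational functions $f_1,\dots,f_N$ form a \emph{faithful} family if
\[
(\log|f_1|,\dots,\log|f_N|)\colon\Sigma\to\RR^N
\]
is injective and has a primitive slope vector on each segment where it is affine. Equivalently, this map is a homeomorphism onto its image that carries length to lattice length.

For an effective divisor $D$ of degree $d$, put $L(D)=H^0(X,\mathcal O(D))\subset K(X)$. If $d\geq2g+1$, a basis $1,x_1,\dots,x_n$ of $L(D)$ embeds $X$ in $\PP^n$, with $D$ as the divisor at infinity. The elements of $L(D)$ are then the affine-linear functions of the $x_i$. The re-embedding of $X$ by $r$ \emph{linear modifications} is given by $(x_1,\dots,x_n,f_1,\dots,f_r)$, where $0\neq f_i\in L(D)$. It \emph{repairs} the curve if this family is faithful.

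\begin{definition}
Let $\nu(X,D)$ be the least size of a faithful family in $L(D)$, or $\infty$ if there is none. Let $\nu(g,d)$ be the supremum of $\nu(X,D)$ over all $X$ of genus $g$ and all effective $D$ of degree $d$.
\end{definition}

\begin{remark}\label{rem:meaning}
Adding functions preserves faithfulness. Hence $\nu(X,D)$ modifications repair every choice of coordinates $x_i$, and the old coordinates can afterwards be projected away. Conversely, for small $\eps\in K^*$ the coordinates $1+\eps x_i$ contract $\Sigma$ to a point, so they need $\nu(X,D)$ modifications. Thus $\nu(X,D)$ is both the number of modifications needed in the worst case and the least dimension attainable by modifications and coordinate projections.

A small perturbation of $f\in L(D)$ does not change $\log|f|$ on $\Sigma$. Our upper bounds therefore also hold over dense algebraically closed subfields, such as the Puiseux series.
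\end{remark}

\subsection{Divisors on skeleta}

The set $\tau(X(K))$ consists of the $\Lambda$-rational points of $\Sigma$. All points and lengths that we choose are $\Lambda$-rational, and so are all divisors on $\Sigma$. A \emph{tropical function} is a continuous piecewise affine function $F$ on $\Sigma$ with integer slopes and $\Lambda$-rational break points. We ignore additive constants. The coefficient of $\dv F$ at a point is the sum of the outgoing slopes there. The \emph{degree} of $F$ is the degree of the negative part of $\dv F$. Two divisors are \emph{equivalent} if they differ by some $\dv F$. We use three known facts.

\begin{enumerate}[(F1)]
\item For $f\in K(X)^*$, the restriction of $\log|f|$ to $\Sigma$ is a tropical function with divisor $\tau_*\dv f$. This is the Poincar\'e--Lelong formula~\cite{BPR2}.
\item Every tropical function is of this form~\cite[Theorem~1.1]{BR}.
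\item Let $h=b_1(\Sigma)$. A \emph{break divisor} is a sum $\sum_{e\notin T}b_e$, where $T$ is a spanning tree and $b_e$ lies on the closed edge $e$. Every divisor of degree $h$ is equivalent to a break divisor~\cite{MZ,ABKS}.
\end{enumerate}
The points $b_e$ in (F3) are $\Lambda$-rational. To see this, integrate the slope of the function giving the equivalence around the unique cycle of $T\cup e$.

For $g\geq2$ we view $\Sigma$ as the dual graph of the stable reduction. A vertex $v$ has a genus $g_v$ and a valency $\Delta_v$, and
\begin{equation}\label{eq:stable}
\kappa_v:=2g_v-2+\Delta_v\geq1,\qquad \sum_v\kappa_v=2g-2,\qquad h+\sum_v g_v=g.
\end{equation}
The midpoint of an edge divides it into two \emph{half-edges}, each based at a vertex. There are fewer than $2g$ vertices and fewer than $6g$ half-edges. For a connected subgraph $Z$ we write $g(Z)=b_1(Z)+\sum_{v\in Z}g_v$.

\subsection{Lifting divisors}

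Assume $g\geq2$. As in~\cite{KY}, we produce elements of $L(D)$ from a vanishing statement on the special fiber of a model. The duality argument below is that of Catanese, Franciosi, Hulek and Reid~\cite{CFHR}.

\begin{proposition}\label{pr:lift}
Let $E$ be an effective divisor on $\Sigma$ equivalent to $\tau_*D$. Let $\Sigma_E$ be the graph obtained from $\Sigma$ by deleting the open edges that meet the support of $E$. Suppose that $\deg(E|_Z)\geq2g(Z)$ for every connected subgraph $Z$ of $\Sigma_E$. Then $E=\tau_*(D+\dv f)$ for some nonzero $f\in L(D)$.
\end{proposition}

\begin{proof}
We may assume that $\Sigma$ is not a point. By (F2) there is a divisor $D'\sim D$, not necessarily effective, with $\tau_*D'=E$. Subdivide $\Sigma$ so that it has no loops and the support of $D'$ retracts to vertices. Let $\mathcal X$ be the corresponding semistable model, and $Y$ its special fiber. The closure of $D'$ lies in the smooth locus of $\mathcal X$ and defines a line bundle $\cL$ of multidegree $E$ on $Y$.

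We claim that $H^1(Y,I_x\otimes\cL)=0$ for every node $x$. Otherwise, Serre duality gives a nonzero section $\sigma$ of the pullback of $\omega_Y\otimes\cL^{-1}$ to the normalization of $Y$ at $x$. Consider the union of the components of $Y$ on which $\sigma$ is not identically zero, and let $Y'$ be one of its connected components. Suppose $Y'$ meets the rest of $Y$ in $n$ nodes. Then $\sigma$ vanishes at all of them except possibly $x$. Since $\deg\omega_Y|_{Y'}=2p_a(Y')-2+n$, we get
\begin{equation}\label{eq:duality}
\deg\cL|_{Y'}\leq 2p_a(Y')-1.
\end{equation}
A point of $E$ inside an original edge corresponds to a rational component on which $\omega_Y\otimes\cL^{-1}$ has negative degree. Such a component is not in $Y'$. By \eqref{eq:duality} we have $p_a(Y')>0$, so the dual graph of $Y'$ contains an original vertex. After pruning its incomplete edges, we obtain a connected subgraph $Z\subset\Sigma_E$ with $g(Z)=p_a(Y')$ and $\deg(E|_Z)=\deg\cL|_{Y'}$. This contradicts the hypothesis, and the claim follows.

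Hence $H^1(Y,\cL)=0$, and no node is a base point of $\cL|_Y$. As the residue field is infinite, some section of $\cL|_Y$ is nonzero at all nodes. By cohomology and base change it lifts to $\mathcal X$. The zero scheme of the lift is finite and flat, avoids the nodes, and has multidegree $E$. Its generic fiber is an effective divisor equivalent to $D$ that retracts to $E$.
\end{proof}

We will check the hypothesis by means of the following observation. Let $\mathcal C$ be a set of edges of a graph that includes an edge of every cycle. Then each connected subgraph $Z$ contains at least $b_1(Z)$ edges of $\mathcal C$. So a divisor formed by choosing one point on each closed edge of $\mathcal C$ has degree at least $b_1(Z)$ on $Z$. This applies in particular to break divisors.

\begin{corollary}\label{cor:lift}
Let $k=d-2g\geq0$ and let $F$ be a tropical function. Suppose there is a divisor $P$ of degree at most $k+h$ such that each of $P$ and $P+\dv F$ is greater than or equal to a break divisor. Then $F=\log|f/f'|$ for some $f,f'\in L(D)$. In particular, this holds whenever $\deg F\leq k$.
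\end{corollary}

\begin{proof}
Enlarge $P$ to degree $k+h$. Then $\tau_*D-P-2\sum g_vv$ has degree $h$, so it is equivalent to a break divisor $B$. Proposition~\ref{pr:lift} applies to both $E=P+B+2\sum g_vv$ and $E+\dv F$. If $\deg F\leq k$, take for $P$ the sum of the poles of $F$ and any break divisor.
\end{proof}

\section{Repairing tropicalizations in higher genus}\label{sec:repair}

In this section $g\geq2$. For $\rho\geq1$ we put
\[
H(\rho)=(1+\rho)\log(1+\rho)-\rho\log\rho,\qquad
M(\rho)=\frac{\log g+\frac12\log\log g}{H(\rho)}.
\]
The function $H$ is increasing and $H(1)=\log4$, so $0<M(\rho)\leq\log g$. We also write
\[
\lambda=\frac{d-g}{2g},\qquad k=d-2g.
\]

\begin{theorem}\label{thm:main}
There is an absolute constant $c_0$ such that $|\nu(g,d)-M(\lambda)|\leq c_0$ for all $g\geq2$ and all $d\geq3g$. The lower bound is attained by Mumford curves.
\end{theorem}

In lower degrees we have the following estimate.

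\begin{theorem}\label{thm:low}
If $2g+2\leq d\leq3g$, then $\log_4g-O(1)\leq\nu(g,d)\leq O\big(\frac{g}{k}\log g\big)$.
\end{theorem}

Plane curves of degree $e\geq4$ cannot always be repaired by linear modifications~\cite{KY}. We can instead apply Theorem~\ref{thm:main} to a multiple of the divisor at infinity. Since plane curves are projectively normal, this gives the following.

\begin{corollary}
Every smooth plane curve of degree $e\geq4$ and genus $g$ is repaired by adjoining at most $\log_2e+\frac12\log_4\log e+O(1)$ polynomials of degree at most $\lceil3g/e\rceil$.
\end{corollary}

We first prove the lower bound in Theorem~\ref{thm:main}. The upper bounds then follow from a series of lemmas.

\subsection{The lower bound}

For an integer $N\geq1$, let $b(N,\rho)=\binom{N+\lfloor\rho N\rfloor}{N}$. This is the number of vectors in $\ZZ_{\geq0}^N$ with coordinate sum at most $\rho N$.

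\begin{lemma}\label{lem:count}
There is an absolute constant $c_1\geq1$ such that for all $\rho\geq1$:
\begin{enumerate}[(i)]
\item if $N\geq M(\rho)+c_1$, then $b(N,\rho)\geq6g$;
\item if $b(N,\rho)\geq g$, then $N\geq M(\rho)-c_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $H=H(\rho)$. Stirling's formula gives $\log b(N,\rho)=NH-\frac12\log N+O(1)$, uniformly for $N,\rho\geq1$. The main term increases with $N$. At $N=M(\rho)+c_1\leq(1+2c_1)\log g$, it is at least $\log g+c_1-\frac12\log(1+2c_1)$. This proves (i).

In (ii) we have $NH\geq\log g+\frac12\log N-O(1)$. Hence $NH\gg\log g$, that is, $\log N\geq\log\log g-\log H-O(1)$. Substitute this in the previous inequality and divide by $H$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Every connected metric graph with edge lengths in $\Lambda$ is a skeleton of a Mumford curve~\cite{ABBR}. Choose $X$ so that $\Sigma$ consists of $g$ loops at one vertex $v$. Choose $D$ with $\tau_*D=(d-g)v+q_1+\dots+q_g$, where $q_j$ is an interior point of the $j$-th loop.

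Let $0\neq f\in L(D)$. Then $\log|f|$ attains its maximum at $v$. Otherwise it would have two poles, counted with multiplicity, inside one open loop, whereas $\dv\log|f|\geq-\tau_*D$. So its outgoing slopes at $v$ are nonpositive, and their sum is at least $-(d-g)$.

Consider a faithful family of $N$ elements of $L(D)$. The negatives of the slope vectors along the half-edges at $v$ are $2g$ distinct vectors in $\ZZ^N_{\geq0}$. Their average coordinate sum is at most $N(d-g)/(2g)=\lambda N$.

Let $R$ be the largest integer with $\binom{N+R}{N}\leq2g$. The average coordinate sum of $2g$ distinct vectors is at least the average over all vectors with sum at most $R$, which is $NR/(N+1)$. Hence $R\leq\lambda(N+1)$, and so $R+1\leq\lambda(N+2)$. It follows that
\[
2g<\binom{N+R+1}{N}\leq b(N+2,\lambda).
\]
Lemma~\ref{lem:count} gives $N\geq M(\lambda)-c_1-2$.
\end{proof}

\subsection{Reduction to the vertices}

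We now fix $X$ and $D$, assume $k\geq2$, and put $\gamma=1+g/k$. A tropical function has \emph{cost} at most $c$ if it is an integer linear combination of $c$ functions $\log|f|$ with $f\in L(D)$. To \emph{adjoin} it to a family means to adjoin these $f$. A family \emph{separates} two half-edges if some $\log|f|$ has different outgoing slopes at their base points.

\begin{lemma}\label{lem:cost}
Let $F$ be a sum of tropical functions, each of degree at most $k$, whose degrees add up to $m$. Then $F$ has cost at most $2+4m/k$.
\end{lemma}

\begin{proof}
Divide the summands into as few groups of total degree at most $k$ as possible. All groups but at most one have total degree greater than $k/2$. By Corollary~\ref{cor:lift}, the sum of each group has cost at most $2$.
\end{proof}

The \emph{tent} $T_I$ on an edge or half-edge $I$ equals the distance to the nearer end on $I$, and vanishes elsewhere. It has degree $2$. The next proof uses truncated tents of distinct heights, in the spirit of~\cite{BR}.

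\begin{lemma}\label{lem:reduce}
A finite family in $L(D)$ that separates any two half-edges based at the same vertex becomes faithful after adjoining $O(\gamma)$ elements of $L(D)$.
\end{lemma}

\begin{proof}
Adjoin $\delta=\sum_eT_e$, the distance to the set of vertices. By Lemma~\ref{lem:cost} it has cost $O(\gamma)$. Its slope is $\pm1$ everywhere, so all slope vectors are now primitive.

Next we distinguish the vertices. Adjoin the sum of the functions $(\eps_v-\operatorname{dist}(v,\cdot))_+$ over all $v$ with $\Delta_v\leq k$, where the $\eps_v>0$ are small and distinct. The summands have degree $\Delta_v$, so the cost is $O(\gamma)$. This distinguishes each such $v$ from all other vertices.

At most $6g/k$ vertices remain. Given two of them, choose a spanning tree $T$ and an edge $e_0\in T$ that separates them. Let $F$ equal $0$ on one component of $T\smallsetminus e_0$ and a small $\eps>0$ on the other. Extend $F$ by constants, except for one ramp of slope one on each edge joining the two components. Let $P$ consist of the poles of $F$ and one point on each edge outside $T$ that has no ramp. Then $\deg P=h+1$, and Corollary~\ref{cor:lift} shows that $F$ has cost at most $2$. At most $6g/k$ such functions distinguish all remaining vertices.

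Choose $\eps_0>0$ smaller than the length of every half-edge, and with two further properties. The functions chosen so far should be affine on the initial segment of length $\eps_0$ of each half-edge. They should also map the closed $\eps_0$-neighborhoods of distinct vertices to disjoint sets. Choose distinct $\eps_e\in(0,\eps_0)$ and one half $\eta_e$ of each edge $e$. Adjoin
\[
F'=\sum_e\min\{T_e,\eps_e\}\qquad\text{and}\qquad F''=\sum_eT_{\eta_e},
\]
both of cost $O(\gamma)$.

Let $x\neq y$ be points with $\delta(x)=\delta(y)$. If this value is at most $\eps_0$, they lie near distinct vertices or on distinct half-edges at one vertex. In both cases their images differ. If it exceeds $\eps_0$ and they lie on different edges, then $F'(x)\neq F'(y)$. Otherwise they lie inside opposite halves of one edge, and $F''(x)\neq F''(y)$.
\end{proof}

\begin{lemma}\label{lem:digits}
Let $1\leq m\leq6g$. Consider at most $m$ half-edges, divided into classes of size at most $S$. There is a family of
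\[
O\Big(\gamma+\frac{\gamma\log S}{\log(2+k/m)}\Big)
\]
elements of $L(D)$ that separates any two half-edges in the same class.
\end{lemma}

\begin{proof}
Number the members of each class starting from $0$, and write these numbers in base $2+\lfloor k/m\rfloor$. Let $c_j(\eta)$ be the $j$-th digit of $\eta$. The function $\sum_\eta c_j(\eta)T_\eta$ has outgoing slope $c_j(\eta)$ along $\eta$. It is a sum of at most $m+k$ tents, so it has cost $O(\gamma)$. Adjoin one such function for each digit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
Lemmas~\ref{lem:reduce} and~\ref{lem:digits}, with $m=S=6g$, give
\begin{equation}\label{eq:crude}
\nu(g,d)=O(\gamma\log g)\qquad\text{for all }d\geq2g+2.
\end{equation}
Enlarging $D$ enlarges $L(D)$, so $\nu(g,d)\geq\nu(g,3g)$ for $d\leq3g$. The lower bound now follows from the one already proved.
\end{proof}

\subsection{Vertices of high valency}

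From now on $d\geq3g$. Then $\lambda\geq1$, $k\geq\lambda g$ and $\gamma\leq2$. In view of \eqref{eq:crude}, we may assume that $g$ exceeds any given absolute constant.

Lemma~\ref{lem:digits} loses a constant factor for two reasons. It spends two sections on each tropical function, and it controls only $d-2g$ of their zeros. To avoid both losses we work with perturbations of a single divisor.

Fix an integer $s\geq(\log g)^2$. Let $W$ be the set of vertices of valency greater than $s^5$. A \emph{leg} is a half-edge based at a vertex of $W$. Let $m$ be the number of legs, and put $\kappa=\sum_{v\notin W}\kappa_v$.

Given a finite set $Q$ of interior points of edges, called \emph{cuts}, the \emph{pieces} are the connected components of $\Sigma\smallsetminus(W\cup Q)$. Each leg belongs to the piece that contains its initial part. An edge is \emph{plain} if it has both ends in $W$ and contains no cut; its interior is then a piece. In every other piece that has legs, we \emph{mark} all legs but one. Let $t$ be the number of marked legs.

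\begin{lemma}\label{lem:cut}
There exist a set of cuts $Q$ and a number $0\leq\chi\leq\kappa$ such that:
\begin{enumerate}[(i)]
\item every piece is simply connected and has at most $s^2$ legs;
\item $|Q|+t/2+\sum_{v\notin W}g_v\leq\kappa-\chi/2+m/s$;
\item at most $5\chi$ half-edges are based at vertices with $5\leq\Delta_v\leq s$, and at most $5\chi$ legs belong to pieces with five or more legs.
\end{enumerate}
\end{lemma}

\begin{proof}
At each vertex $u\notin W$ with $\Delta_u>s$, cut all but three of its half-edges, and put $\kappa^*_u=2g_u+1$. For the other vertices $u\notin W$, put $\kappa_u^*=\kappa_u$. We have made $\sum(\kappa_u-\kappa_u^*)$ cuts. Disregard the stubs that join each $u$ to its cuts, so that all vertices outside $W$ now have valency at most $s$.

A current piece without vertices is a plain edge or has at most one leg. Let $U$ be a current piece that contains a vertex. Let $n_U$ be its number of legs, and put $\kappa_U=\sum_{u\in U}\kappa^*_u$. Then $\kappa_U$ equals $2g(U)-2$ plus the number of open ends of $U$ other than stubs. Hence
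\begin{equation}\label{eq:kappaU}
\kappa_U\geq\max\{1,\;2g(U)-2+n_U\}.
\end{equation}

Make $b_1(U)$ cuts to turn $U$ into a tree. If it has more than $s^2$ legs, root it and take a lowest vertex with more than $s^2$ legs below it. Each of the at most $s$ branches below this vertex has at most $s^2$ legs, and one of them has more than $s$. Cut that branch off and repeat. After at most $n_U/s$ such cuts, (i) holds inside $U$.

At most $(n_U-1)_+$ legs of $U$ get marked. We have
\[
g(U)+\tfrac12(n_U-1)_+\leq\kappa_U-\tfrac12(\kappa_U-2)_+.
\]
For $\kappa_U\geq2$ this is immediate from \eqref{eq:kappaU}. For $\kappa_U=1$, \eqref{eq:kappaU} gives $2g(U)+n_U\leq3$, so the left side is at most $1$. Summing over $U$ proves (ii) with $\chi=\sum_U(\kappa_U-2)_+$.

Finally, the functions $(x-2)_+$ and $(x-4)_+$ are superadditive for $x\geq0$. Therefore $\chi\geq\sum_{\Delta_v\leq s}(\Delta_v-4)_+$. Likewise, by \eqref{eq:kappaU}, $\chi$ is at least the sum of $(n-4)_+$ over the final pieces, where $n$ is the number of legs. Since $n\leq5(n-4)$ for $n\geq5$, we get (iii).
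\end{proof}

The following proposition is the main step.

\begin{proposition}\label{pr:code}
Let $Q$ and $\chi$ be as in Lemma~\ref{lem:cut}, and put $\rho=\lambda\big(1+\frac{\chi}{12g}\big)$. There is a family of at most $M(\rho)+O(1)$ elements of $L(D)$ that separates any two legs belonging to different pieces.
\end{proposition}

\begin{proof}
Put $N=\lceil M(\rho)+c_1\rceil$ and $R=\lfloor\rho N\rfloor$. Then $R\geq N$, and $N+1\leq2\log g$ because $g$ is large.

\smallskip
\emph{Step 1: the base divisor.} For $v\in W$, let $t_v$ be the number of marked legs at $v$, and put
\[
p_v=\Big\lfloor\rho\Big(1-\frac1{2N+2}\Big)\Delta_v+\frac{t_v}{2}\Big\rfloor.
\]
Write $g_W=\sum_{v\in W}g_v$. We have $\rho m\leq\lambda m+\lambda\chi/2$, since $m\leq6g$. We also have $m/s+2\lambda|W|\leq3\lambda m/s\leq\rho m/(2N+2)$. Using Lemma~\ref{lem:cut}(ii), the bound $\chi\leq\kappa$ and \eqref{eq:stable}, we obtain
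\begin{align*}
\sum_{v\in W}p_v+|Q|+(g-h)&\leq\rho m-\frac{\rho m}{2N+2}+\kappa-\frac\chi2+\frac ms+g_W\\
&\leq\lambda\,(m-2|W|+\kappa)+g_W\;\leq\;\lambda(2g-2)\;<\;d-g.
\end{align*}
So the divisor $\sum_{v\in W}p_vv+\sum_{q\in Q}q+2\sum_vg_vv$ has degree at most $d-h$. By (F3), there are an effective divisor $E'$ and a break divisor $B=\sum_{e\notin T}b_e$ such that
\[
E=\sum_{v\in W}p_vv+\sum_{q\in Q}q+2\sum_vg_vv+E'+B
\]
is equivalent to $\tau_*D$. We say that a plain edge $e$ is \emph{anchored} at $v\in W$ if $e\notin T$ and $b_e=v$.

\smallskip
\emph{Step 2: random slopes.} Assign to each piece, independently and uniformly, a vector $a=(a_0,\dots,a_N)\in\ZZ_{\geq0}^{N+1}$ with sum $R$. By Lemma~\ref{lem:count} there are $b(N,\rho)\geq6g$ such vectors. Legs and plain edges inherit the vector of their piece. For $v\in W$ and $0\leq i\leq N$, define
\begin{align*}
Y_{v,i}={}&\sum_{\eta\text{ leg at }v}a_i(\eta)+\#\{\text{marked legs at $v$ with }a_i=0\}\\
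&+\#\{\text{edges anchored at $v$ with }a_i=0\}-\#\{\text{edges anchored at $v$ with }a_i>0\}.
\end{align*}
Each $a_i$ has mean $R/(N+1)$ and vanishes with probability $N/(N+R)\leq1/2$. Hence $\mathbb EY_{v,i}\leq\rho\big(1-\frac1{N+1}\big)\Delta_v+t_v/2$, and so
\[
p_v-1-\mathbb EY_{v,i}\geq\frac{\rho\Delta_v}{2N+2}-2\geq\frac{\rho\Delta_v}{4N+4}.
\]
A piece with $w$ legs at $v$ contributes a number in $[0,Rw]$ to $Y_{v,i}$. These contributions are independent, and the sum of $w^2$ over all pieces is at most $s^2\Delta_v$. By Hoeffding's inequality~\cite{Hoe}, a sum of independent variables with ranges of length $r_j$ exceeds its mean by $x>0$ with probability at most $\exp(-2x^2/\sum r_j^2)$. Therefore
\[
\Pr(Y_{v,i}>p_v-1)\leq\exp\Big(-\frac{\Delta_v}{8s^2(N+1)^4}\Big)\leq\exp\Big(-\frac{(\log g)^2}{128}\Big).
\]
There are at most $4g\log g$ pairs $(v,i)$, so the sum of these probabilities is less than $1/2$ for large $g$.

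Say that two legs \emph{collide} if they belong to different pieces and have the same vector. The expected number of colliding pairs is at most $m^2/(12g)\leq3g$. By Markov's inequality, we can fix an assignment with at most $6g$ colliding pairs and with
\begin{equation}\label{eq:load}
Y_{v,i}\leq p_v-1\qquad\text{for all }v\in W\text{ and all }i.
\end{equation}

\smallskip
\emph{Step 3: the tropical functions.} Fix a small $\eps>0$. Let $F_i$ equal $0$ on $W$ and on the pieces with $a_i=0$. On a piece with $a_i>0$, let it equal $-\eps$, except on the following short ramps. Along each leg, $F_i$ descends from $W$ with slope $-a_i$. From each cut that also borders a piece with $a_i=0$, it descends with slope $-1$. Extend $F_i$ to $Q$ by continuity.

Put $E_i=E+\dv F_i$. Outside $W$, the poles of $F_i$ are simple and lie in $Q$, so $E_i\geq B+2\sum g_vv$ there. The support of $E_i$ meets the interior of every edge that contains a cut, a leg with $a_i>0$, or an interior point $b_e$. None of these edges lies in the graph $\Sigma_i:=\Sigma_{E_i}$ of Proposition~\ref{pr:lift}.

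\smallskip
\emph{Step 4: lifting.} Direct $T$ away from a root. For a plain edge $e$ of $\Sigma_i$, let $z_e$ be the head of $e$ if $e\in T$, and the vertex at which $e$ is anchored otherwise. Let $v_\eta$ denote the base point of a leg $\eta$. Put
\[
A_1=\sum_{e\subset\Sigma_i,\ e\notin T}b_e,\qquad
A_2=\sum_{e\subset\Sigma_i\text{ plain}}z_e+\sum_{\eta\subset\Sigma_i\text{ marked}}v_\eta.
\]
Every cycle of $\Sigma_i$ has an edge outside $T$. It also contains a plain edge or a marked leg. Indeed, it avoids $Q$ and does not lie in a piece, so it meets $W$. It thus enters and leaves some piece through two different legs. Unless that piece is a plain edge, one of these legs is marked. By the observation before Corollary~\ref{cor:lift}, each of $A_1$ and $A_2$ has degree at least $b_1(Z)$ on every connected subgraph $Z\subset\Sigma_i$.

We claim that $E_i\geq A_1+A_2+2\sum g_vv$. Outside $W$ this follows from Step~3. Let $v\in W$. The coefficient of $v$ in $B-A_1$ is at least the number of edges anchored at $v$ with $a_i>0$. Its coefficient in $A_2$ comes from marked legs and anchored edges with $a_i=0$, and from at most one edge of $T$. So the coefficient of $v$ in $E_i-A_1-A_2-2\sum g_vv$ is at least $p_v-1-Y_{v,i}$. This is nonnegative by \eqref{eq:load}, which proves the claim.

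Proposition~\ref{pr:lift} now gives $f_0,\dots,f_N\in L(D)$ with $\tau_*(D+\dv f_i)=E_i$. Thus $\log|f_i/f_0|=F_i-F_0$ has slope $a_0-a_i$ along a leg with vector $a$. These slopes determine $a$, because its coordinate sum is fixed. Hence the $f_i$ separate legs with different vectors.

\smallskip
\emph{Step 5: collisions.} Order the pieces. For a leg $\eta$, let $c(\eta)$ be the number of legs in earlier pieces that collide with it. Colliding legs have different values of $c$, and $\sum c(\eta)\leq6g$. The function $\sum c(\eta)T_\eta$ therefore separates all colliding pairs. It has cost $O(1)$ by Lemma~\ref{lem:cost}.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Take the family of Proposition~\ref{pr:code}. Divide the half-edges into classes as follows: the half-edges at a vertex outside $W$ form a class, and so do the legs of a piece. Each class has at most $s^5$ members. By Lemma~\ref{lem:reduce}, it remains to separate half-edges in the same class.

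We use one of the values $s_1=\lceil\log g\rceil^2$ and $s_2=s_1^5$ for $s$. In both cases $\log s=O(\log\log g)$. Let $\chi_1$ and $\chi_2$ be the corresponding numbers from Lemma~\ref{lem:cut}, and put $\omega=\sqrt{\log g}$.

First suppose that $\lambda\leq\omega$ and that $\chi_j\geq g/\omega$ for some $j$. Take $s=s_j$. Since $xH'(x)=x\log(1+1/x)\geq\log2$ for $x\geq1$, we have $H(\rho)-H(\lambda)\gg1/\omega$. Also $H(\rho)=O(\log\log g)$. Hence
\[
M(\lambda)-M(\rho)\gg\frac{\sqrt{\log g}}{(\log\log g)^2}.
\]
By Lemma~\ref{lem:digits}, $O(\log\log g)$ further functions deal with all classes. The total is at most $M(\lambda)+O(1)$.

In the remaining cases take $s=s_1$, and note that $M(\rho)\leq M(\lambda)$. Classes with at most four members need $O(1)$ functions, by Lemma~\ref{lem:digits}. We claim that the other classes contain $O(k/\omega)$ half-edges in total. If $\lambda>\omega$, this holds because $k\geq\lambda g$. Otherwise $\chi_1,\chi_2<g/\omega$. The vertices outside $W$ have valency at most $s_2$. So Lemma~\ref{lem:cut}(iii), applied to both $s_1$ and $s_2$, bounds the total by $5\chi_1+5\chi_2\leq10g/\omega$. This proves the claim. By Lemma~\ref{lem:digits}, these classes need $O(1+\log s_1/\log\omega)=O(1)$ functions.
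\end{proof}

\section{Plane elliptic cubics}\label{sec:cubics}

In genus one the optimal numbers can be found exactly. The following theorem strengthens~\cite[Theorem~4.1]{CM}.

\begin{theorem}\label{thm:cubic}
Let $X\subset\PP^2$ be a smooth cubic with $\val(j)<0$. Let $x,y$ be affine coordinates, and let $D=P_1+P_2+P_3$ be the divisor at infinity.
\begin{enumerate}[(i)]
\item There is an affine change of coordinates $(x,y)\mapsto(f_1,f_2)$ after which $\Sigma$ maps faithfully onto the boundary of a convex polygon. In particular, the cycle of the new tropical plane cubic has length $-\val(j)$.
\item We can take for $f_1$ and $f_2$ equations of tangent lines at points $U$ that satisfy $4U\sim2P_a+2P_b$ for some $a\leq b$. There are at most $96$ such points.
\item Two linear modifications repair $X$ in the original coordinates. Every elliptic curve with bad reduction has a plane cubic model whose tropicalization contains a cycle, but which no single linear modification repairs.
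\end{enumerate}
\end{theorem}

A circle does not embed in $\RR$, so the dimension in (i) is optimal.

As in~\cite{BPR,CS}, we read off the image of $\Sigma$ from the positions of zeros and poles on the circle. Divide all lengths and all tropical functions by $-\val(j)$, so that $\Sigma=\RR/\ZZ$. Equivalent divisors have the same sum in $\RR/\ZZ$. Put $p_a=\tau(P_a)$ and $c=p_1+p_2+p_3$. If $f\in L(D)$ defines the tangent line at a point retracting to $u$, then by (F1) the function $G_u:=\log|f|$ is determined by
\begin{equation}\label{eq:tangent}
\dv G_u=2(u)+(c-2u)-(p_1)-(p_2)-(p_3).
\end{equation}

\begin{lemma}\label{lem:polygon}
There are $u_1,u_2\in\Sigma$, each satisfying an equation $4u=2p_a+2p_b$, such that $(G_{u_1},G_{u_2})$ maps $\Sigma$ faithfully onto the boundary of a convex polygon.
\end{lemma}

\begin{proof}
We are free to move the origin and to relabel the $p_a$. In each case we list break points in $[0,1]$, followed by the slope vectors on the intervals between them. To verify a list, one checks that the jumps agree with \eqref{eq:tangent} and that the slopes have integral zero.

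\emph{Case 1: the $p_a$ do not lie in a closed semicircle.} They divide $\Sigma$ into arcs of lengths $\alpha,\beta,\beta'\in(0,\frac12)$, with $\alpha$ the largest. We may take $(p_1,p_2,p_3)=(0,\alpha,\alpha+\beta)$. For $u_1=p_1$ and $u_2=p_2$ we get
\begin{gather*}
0\leq\alpha-\beta'<\beta\leq\alpha<\alpha+\beta<1,\\
(0,-1),\quad(1,-1),\quad(1,0),\quad(0,1),\quad(-1,0).
\end{gather*}

In the other two cases we may assume $0\leq p_1\leq p_2\leq p_3\leq\frac12$ and $p_1+p_3=\frac12$.

\emph{Case 2: $0<p_2<\frac12$.} Take $u_1=0$ and $u_2=\frac12$. Both satisfy $4u=2p_1+2p_3$. We get
\begin{gather*}
0\leq p_1\leq p_2\leq p_3\leq\tfrac12<\tfrac12+p_2<1,\\
(2,1),\quad(1,0),\quad(0,-1),\quad(-1,-2),\quad(-1,0),\quad(0,1).
\end{gather*}

\emph{Case 3: $p_2\in\{0,\frac12\}$.} We may take $(p_1,p_2,p_3)=(0,0,\frac12)$. Take $u_1=\frac12$ and $u_2=\frac14$. Both satisfy $4u=4p_1$. We get
\[
0<\tfrac14<\tfrac12<1,\qquad(-1,-1),\quad(-1,1),\quad(1,0).
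\]

In each list the vectors are primitive and rotate in one direction through less than a full turn. The last two are not parallel and occur on intervals of positive length. A closed path with these properties traverses the boundary of a convex polygon exactly once.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cubic}]
Under the Tate uniformization $X(K)=K^*/q^{\ZZ}$, the retraction is induced by the valuation. The $4$-torsion point $q^{1/4}$ translates $\Sigma$ by $\frac14$. Hence the $16$ solutions of $4U\sim2P_a+2P_b$ retract onto all four solutions of $4u=2p_a+2p_b$. Lift the points of Lemma~\ref{lem:polygon} in this way, and let $f_1,f_2$ define the tangent lines there. A linear relation among $1,f_1,f_2$ would place the polygon in the tropicalization of a line, which has no cycle. So $(f_1,f_2)$ is an affine coordinate system. This proves (i) and (ii). It also shows that $(x,y,f_1,f_2)$ is faithful.

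For the last claim, embed the curve by a divisor $D$ with $\tau_*D=(0)+(\frac13)+(\frac23)$. Choose $x,y\in L(D)$ defining lines whose intersections with $X$ retract to
\[
(\tfrac19)+(\tfrac29)+(\tfrac23)\qquad\text{and}\qquad(0)+(\tfrac29)+(\tfrac79).
\]
Each is obtained by joining lifts of two of the three points. The map $(\log|x|,\log|y|)$ has slope $(-1,0)$ on $[0,\frac19]$, slope $(1,1)$ on $[\frac29,\frac13]$, slope $(0,-1)$ on $[\frac23,\frac79]$, and slope zero elsewhere. Its image is a triangle. So $x,y$ are affine coordinates, and the tropical cubic contains a cycle. Each of the three arcs $[\frac i3,\frac{i+1}3]$ contains a contracted segment.

Let $0\neq f\in L(D)$. The poles of $\log|f|$ are simple and lie in $\{0,\frac13,\frac23\}$. Hence the set where $\log|f|$ is maximal has no isolated point, and its boundary lies in $\{0,\frac13,\frac23\}$. It therefore contains one of the three arcs. The re-embedding $(x,y,f)$ still contracts a segment of that arc.
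\end{proof}

\section{An example in degree $2g+1$}\label{sec:example}

Every divisor of degree $2g+1$ is very ample. Nevertheless, no logarithmic bound holds in this degree over all fields.

\begin{theorem}\label{thm:char2}
Suppose $K$ has characteristic two, and let $g=2^n$ with $n\geq1$. There are a hyperelliptic Mumford curve $X$ of genus $g$ and an effective divisor $D$ of degree $2g+1$ such that $\nu(X,D)\geq g^{0.3}/2$.
\end{theorem}

\begin{proof}
We identify closed discs in $K$ with points of the Berkovich line, and write $r$ for the radius. Choose a complete binary tree $T$ of discs, of depth $n$, rooted at the unit disc. Let the two edges below a node of depth $j$ have lengths $\ell_{2j}$ (the \emph{long} edge) and $\ell_{2j+1}$, where $\ell_i=\ell_0(4g+4)^{-i}$ and $0<\ell_0\in\Lambda$. Choose points $a_1,\dots,a_g$, one in each leaf disc. Choose $\eps,\delta\in K^*$ with $|\eps|$ smaller than the radius of every leaf and $|\delta|<|\eps|^4$. Let $X$ be the Artin--Schreier curve
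\[
u^2+\eps u=x+\sum_{i=1}^g\frac{\delta}{x-a_i}.
\]
The right side has $g+1$ simple poles, so $X$ has genus $g$. Put $q=\prod(x-a_i)$ and $D=(2g+1)\infty$. Then $L(D)$ has the basis $1,x,\dots,x^g,qu$.

\smallskip
\emph{The skeleton.} Put $w=x-a_i$ and $U=(u+b)/\eps$, where $b^2+\eps b=a_i$. On the disc $|w|\leq|\eps|^2$ we have
\[
U^2+U=\frac{w}{\eps^2}+\frac{\delta}{\eps^2w}+\theta,\qquad|\theta|<1.
\]
The discs about $a_i$ with $|\delta/\eps^2|<r<|\eps|^2$ thus have two preimages in $X^{\an}$, while each end of this segment has one. This gives $g$ disjoint circles in $X^{\an}$, so $X$ is a Mumford curve. These circles lie in $\Sigma$, which is connected. Hence the image of $\Sigma$ under $x$ contains $T$.

\smallskip
\emph{A parity obstruction.} For a polynomial $p(x)$ of degree at most $g$, put $\psi=p^2+xq^2$. Then $\psi'=q^2$. At every disc we have $r|\psi'|\leq|\psi|$, so
\[
G_p:=\log|\psi|-\log(r|q|^2)\geq0\qquad\text{on }T.
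\]
At points above $T$, the equation of $X$ gives $|u|\leq1$ and $|u^2+x|\leq|\eps|<r$. Since $(p+qu)^2=\psi+q^2(u^2+x)$, we get $|p+qu|^2=|\psi|$ there.

Fix a faithful family in $L(D)$ and the $i$-th leaf of $T$. Take a short segment $I\subset\Sigma$ mapping onto a final segment of the edge above this leaf. The choice $p=\sqrt{a_i}\,q$ gives $|u+\sqrt{a_i}|^2=|x-a_i|$ on $I$. So the map $x$ stretches $I$ by an even factor, necessarily $2$. Polynomials in $x$ therefore have even slope on $I$. The slope of $\log|p+qu|$ on $I$ equals that of $\log|\psi|$ on $T$.

By faithfulness, the family contains a scalar multiple of some $p+qu$ for which this slope is odd. The dominant term of $\psi$, expanded in powers of $x-a_i$, then has odd exponent. Hence $|\psi|=r|\psi'|$ along the segment, and $G_p$ vanishes at the leaf. It remains to show that a single $G=G_p$ vanishes at few leaves.

\smallskip
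\emph{Counting the zeros.} We measure slopes on $T$ downwards. Inside an edge, the slope of $G$ is $1+2t-z$, where $t$ and $z$ count the zeros of $q$ and $\psi$ in the disc. This has three consequences. The slopes are at most $2g+1$ in absolute value. The function $G$ is convex on each edge. At an inner node other than the root, the incoming slope is at most the sum of the two outgoing slopes minus $1$.

Call a node \emph{active} if $G$ vanishes at some leaf of the subtree rooted there. Call it \emph{branching} if both its children are active. An active node $v'$ of depth $j+1$ is within distance $2\ell_{2j+2}$ of a zero of $G$, so
\[
G(v')\leq(4g+2)\ell_{2j+2}<\ell_{2j+1}.
\]
Let $v$ be a branching node of depth $j$. Both outgoing slopes at $v$ are at most $0$. Otherwise, convexity and $G(v)\geq0$ would give $G\geq\ell_{2j+1}$ at a child. So the incoming slope at a branching node is negative.

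On the other hand, following the short edge below $v$ gives $G(v)<(2g+2)\ell_{2j+1}<\ell_{2j}$. Since $G\geq0$, the slope cannot be negative along the whole long edge. By convexity, it is nonnegative at the lower end. Thus the child at the end of the long edge is not branching.

It follows by induction that $G$ vanishes at no more than $A_j$ leaves below a node of height $j$, where $A_0=1$, $A_1=2$ and $A_j=A_{j-1}+A_{j-2}$. We have $A_n\leq2\varphi^n$ with $\varphi=(1+\sqrt5)/2$. A faithful family therefore has at least $\frac12(2/\varphi)^n\geq\frac12g^{0.3}$ members.
\end{proof}

The inequality $G_p\geq0$ relies on characteristic two. We do not know whether $\nu(g,2g+1)=O(\log g)$ when the residue characteristic is zero.

\end{document}
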